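# On the Complexity of Unbounded Connection Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two connection games in which play can go on indefinitely: LINES OF ACTION, and GONNECT with the basic ko rule. We prove that deciding whether a given player can force a win from an arbitrary position is EXPTIME-complete in both cases. This settles both classification problems left open by Bonnet, Jamain, and Saffidine. It also shows, without any complexity assumption, that neither game can be solved in polynomial time.

## 1 Introduction

A game of HEX cannot outlast its board: every move fills a cell for good. The same bound holds for HAVANNAH, TWIXT, and SLITHER, and it places all four games in PSPACE. Even and Tarjan [11] proved that Shannon's vertex switching game is complete for this class, and Reisch [18] did so for HEX. Bonnet, Jamain, and Saffidine added the other three games [3, 4]. Later work determined the parameterized complexity of SHORT GENERALIZED HEX [5] and proved PSPACE-completeness for QUORIDOR and related games [7].

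These results are evidence of intractability, but they do not prove it, since P might equal PSPACE. Unconditional lower bounds are known for games whose length is not polynomially bounded. CHESS [12], GO with the basic ko rule [19], CHECKERS [20], and more recently HIVE [8] are all EXPTIME-complete.

Two well-known connection games [6] have no such bound on their length. LINES OF ACTION was invented by Claude Soucie around 1960. It has been played at the Computer Olympiad and is a standard benchmark for game-tree search [21]. GONNECT, invented by João Pedro Neto in 2000, combines the captures of GO with the goal of HEX. The complexity of the first was asked in [3], and both are proposed as open problems in [4]. We know of no previous hardness result for either.

Our contributions are the following.

1. We prove that LINES OF ACTION is EXPTIME-complete, even on positions from which no capture can ever occur.
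2. We prove that GONNECT with the basic ko rule is EXPTIME-complete.

As far as we know, these are the first connection games shown to lie outside P.

Section 2 presents the problem from which we reduce and the earlier techniques that we use. Sections 3 and 4 treat LINES OF ACTION and GONNECT. Section 5 discusses what remains open.

## 2 Previous Work

For each game, the input is a position on an $n\times n$ board and the question is whether White can force a win. Infinite play is not a win. In both games the legal moves depend only on the last two positions and on whose turn it is. Backward induction over $2^{O(n^2)}$ states therefore puts both problems in EXPTIME.

Several of our tools have a history.

- Storing variables in kos, and evaluating a formula by chasing a group, is Robson's idea [19]. The chase goes back to Lichtenstein and Sipser [15]; see also [10].
- Two evaluation paths that read the same kos appear in Zhang's treatment of KILL-ALL GO [22].
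- Constraint graphs, and the evaluation of a circuit by reversible switches, are due to Hearn and Demaine [13].
- We also use slice functions [1] and planar formulas [14, 16].

### 2.1 Alternation

An instance of ALTERNATION consists of a circuit computing a map $\delta:\{0,1\}^k\times\{0,1\}^2\to\{0,1\}^k$ and two *configurations* $u_0,u_*\in\{0,1\}^k$. Let $\mathcal W_0=\{u_*\}$ and
$$\mathcal W_{j+1}=\mathcal W_j\cup\{u:\exists a\,\forall b\ \ \delta(u,a,b)\in\mathcal W_j\}.$$
Let $\mathcal W=\bigcup_j\mathcal W_j$. The *rank* of $u\in\mathcal W$ is the least $j$ with $u\in\mathcal W_j$. The question is whether $u_0\in\mathcal W$.

This problem is EXPTIME-hard because EXPTIME equals alternating polynomial space [9]. Indeed, take a machine with a single accepting configuration that alternates binary existential and universal steps. Two facts follow from the definition.

- **(W)** If $u\in\mathcal W\setminus\{u_*\}$, then for some $a$ both $\delta(u,a,0)$ and $\delta(u,a,1)$ lie in $\mathcal W$ and have smaller rank than $u$.
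- **(B)** If $u\notin\mathcal W$, then for every $a$ there is a $b$ with $\delta(u,a,b)\notin\mathcal W$.

### 2.2 One bit at a time

A move on a board changes very little and can often be undone. We therefore recast ALTERNATION in terms of single bit flips.

Fix an integer $r$ and a partial map $\lambda$ from the nonzero vectors of $\{0,1\}^r$ to $\{0,1\}$. A *state* is a tuple $x=(m,v,w,a,c,c')$, where $m,a$ are bits, $v,w$ are configurations, and $c,c'\in\{0,1\}^r$. Write $d=c\oplus c'$. The *meaning* of $x$ is
$$\mu(x)=\begin{cases}w&\text{if }m=0,\\ v&\text{if }m=1\text{ and }d=0,\\ \delta(v,a,\lambda(d))&\text{if }m=1\text{ and }\lambda(d)\text{ is defined,}\end{cases}$$
and it is undefined otherwise. The initial state has $w=u_0$ and all other bits $0$, so its meaning is $u_0$.

Flipping one bit outside $c$ is *free* if the meaning is defined before and after the flip and does not change. In both reductions White will perform the free flips, and Black will decide how $c$ changes.

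**Lemma 1.** *From any state of meaning $u$, and for any bit $\alpha$, free flips lead to a state with $m=1$, $v=u$, $a=\alpha$, and $d=0$.*

*Proof.* If $m=1$, overwrite $w$ with $u$ and flip $m$. Now $m=0$, so the meaning depends only on $w$. Overwrite $v$, $a$, $c'$ with $u$, $\alpha$, $c$ respectively, and flip $m$. ∎

## 3 Complexity of Lines of Action

### 3.1 Rules

A move takes one of the player's pieces along a row, a column, or a diagonal. The distance travelled must equal the number of pieces, of both colors, on that entire line. The piece may jump over friendly pieces but not over opposing ones. It may not land on a friendly piece, and it captures an opposing piece by landing on it. A player wins when all of their pieces form one group under king adjacency.

Rule books differ on simultaneous connections and on players who cannot move [21]. Our proof does not depend on these conventions. Declaring repetitions drawn changes nothing either, since a fastest win never repeats a state.

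### 3.2 Slider gadgets

A *slider* has an owner, two distinct *ends* in $\mathbb Z^2$, and one piece that sits on one of its ends. White sliders are horizontal and Black sliders have slope $\pm1$. A *slider system* is a set of sliders with the following properties.

- The sliders lie on distinct lines, and all their ends are distinct.
- If an end of one slider lies on the line of another, then the two sliders have different owners, and that end lies strictly between the ends of the other slider.

A slider is *blocked* if another piece lies on its line. A move transfers the piece of one of the player's unblocked sliders to its other end. Two White sliders each have a *marked* end, and White wins when both marked ends are vacant.

**Lemma 2.** *Consider a slider system with at least one Black slider and with coordinates given in unary. One can construct in polynomial time a LINES OF ACTION position whose legal moves are, throughout the game, exactly the slider moves. White's pieces are connected if and only if both marked ends are vacant. Black's pieces are never connected.*

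*Proof.* Let $R$ bound the number of sliders and the absolute values of all coordinates. Put $K=100R$ and multiply all coordinates by $4K$. Every end, and every crossing of two slider lines, now has both coordinates divisible by $K$. The board is $[-20KR,20KR]^2$, and its *margin* consists of its $R+6$ outermost layers.

Fill the margin with white pieces. Also put a white piece on every cell that lies on no slider line, except for the neighbors of the two marked ends. All pieces other than those of the sliders are called *static*.

Now consider a slider line, and name its cells by their abscissas. Let its ends be $p<q$ and let $L=q-p$, so that $4K\le L\le 8KR$. Outside the margin, place

- a piece of the owner on every cell congruent to $2$ modulo $K$;
- an opposing piece on $p-1$, on $q+1$, and on every cell outside $[p,q]$ congruent to $3$ modulo $K$.

Counting the margin, the line has at most $82R+16<L$ static pieces so far. Add black pieces outside $[p,q]$, on empty cells not congruent to $-1,0,1$ modulo $K$, until it has exactly $L-1$. There is room, because the line has at least $32KR$ cells. No static piece is put on an end or a crossing, so the prescriptions for different lines do not conflict.

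*Moves on other lines.* A line that is not a slider line has $e\le R+6$ empty cells: at most one for each slider and three for each marked end. A move along it must start among its $e$ first cells and finish among its $e$ last cells, or the reverse. All these cells belong to the margin and hold white pieces. So no such move is legal.

*Moves on a slider line.* By construction, any $L-1$ consecutive cells contain a static piece of the owner. They also contain a static opposing piece, unless they lie within $[p,q]$.

Suppose that $j$ pieces of other sliders are on the line. They belong to the opponent and lie strictly between $p$ and $q$. A move has length $L+j$, so it jumps over $L+j-1$ cells. Hence only the owner can move, and the jumped cells must lie within $[p,q]$.

If $j\ge1$, the jumped cells include every cell strictly between $p$ and $q$, and the move is illegal. If $j=0$, the move connects $p-1$ and $q-1$, or $p$ and $q$, or $p+1$ and $q+1$. The owner has no piece on $p\pm1$ or $q\pm1$. Only the slider move remains, and it is legal.

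*Connectivity.* Black slider lines contain only cells with an even coordinate sum. Let $\Omega$ be the set of cells that have an odd coordinate sum, lie on no slider row, and are not adjacent to a marked end. Every cell of $\Omega$ holds a static white piece.

The slider rows cut the board into bands. Within each band, $\Omega$ is connected by diagonal steps, and the margin joins the bands. Every cell except the two marked ends belongs to $\Omega$ or is adjacent to it. A marked end, on the other hand, has no white neighbor. This proves the claim for White.

Finally, a static black piece between the ends of a Black slider has no black neighbor, so Black is never connected. ∎

### 3.3 Clause gadgets

Take $r=2$ and write $c=(c_0,c_1)$. Let $\lambda(10)=0$ and $\lambda(01)=1$, and leave $\lambda(11)$ undefined. The *variables* are the bits of the state and one extra bit $z$, initially $0$.

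For a state bit $y\notin\{c_0,c_1\}$, let $T_y(x)$ say that flipping $y$ is free. This predicate does not depend on $y$. Let $T_z(x)$ say that $\mu(x)=u_*$.

We use both literals of each state bit, but only the negative literal of $z$. A consistent set $\Lambda$ of these literals *defines* a variable if it contains one of its literals. Call $\Lambda$ *accepted* if at least one of the following holds:

- $\Lambda$ defines every variable other than $c_0$ and $c_1$;
- for some variable $y\notin\{c_0,c_1\}$, $\Lambda$ defines every variable other than $y$, and $T_y$ holds.

By De Morgan's laws, a monotone circuit of polynomial size, whose inputs are the literals, decides whether a consistent set is accepted. We use explicit copy gates, so that each wire has one producing gate and one consuming gate. Treat every wire as an additional Boolean unknown, and attach the following clauses to the gates.

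| Gate | Incoming wires | Outgoing wires | Clauses |
|---|---|---|---|
| input for the literal $\ell$ | none | $o$ | $\bar o\vee \ell$ |
| AND | $i,i'$ | $o$ | $\bar o\vee i$ and $\bar o\vee i'$ |
| OR | $i,i'$ | $o$ | $\bar o\vee i\vee i'$ |
| copy | $i$ | $o,o'$ | $\bar o\vee i$ and $\bar o'\vee i$ |
| output | $i$ | none | $i$ |

Let $\Lambda$ be an accepted set of literals that are true under the current values of the variables. The *evaluation of* $\Lambda$ gives each wire the value that the circuit computes from $\Lambda$. It satisfies all the clauses.

**Lemma 3.**

1. *If all clauses hold before and after flipping a variable $y\notin\{c_0,c_1\}$, then $T_y$ holds.*
2. *If $\Lambda'\subseteq\Lambda$ are accepted sets of true literals, one can pass between their evaluations, in either direction, by flipping one wire at a time while all clauses hold.*

*Proof.* (1) Let $\Lambda$ be the set of literals whose input wire is on. The input clauses show that these literals are true both before and after the flip, so $\Lambda$ does not define $y$. The other clauses show that a wire is on only if the circuit computes $1$ for it from $\Lambda$, and that the output wire is on. Thus $\Lambda$ is accepted, which is only possible through $T_y$.

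(2) Switch off the wires on which the evaluations differ, in reverse topological order. For the other direction, run this sequence backwards. ∎

We now build a slider system. Each variable and each wire gets a White slider on its own row among $1,\dots,h$. The two ends of the slider stand for the two literals, and the piece sits on the true one. One more White slider $g$ lies on row $0$. The marked ends are the initial end of $g$ and the end $\bar z$.

Divide the strip formed by rows $-1,\dots,h+1$ into disjoint *windows* of width $2h+5$. A line of slope $\pm1$ through the central column of a window, at a height within the strip, meets the strip only inside that window. From left to right, the windows contain the following.

1. The end $z$.
2. The marked end of $g$, and a Black *guard* slider whose line passes through it. The guard starts on row $-1$, and its other end is on the row of $z$.
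3. The input gates for $\bar c_0$ and $\bar c_1$, one per window.
4. A Black *veto* slider, with one end on the row of $c_0$ and the other on the row of $c_1$.
5. A Black *idle* slider, with ends on rows $-1$ and $h+1$.
6. All remaining gates, one per window.
7. The other end of $g$.

In the window of a gate, each clause is represented by a Black *alarm* slider. It starts on row $h+1$ and has its other end on row $0$. The end of each literal of the clause is placed where the alarm's line meets that literal's row. If the gate has two clauses, they share exactly one literal. We then give the two alarms opposite slopes and let them cross on the row of that literal.

Each literal occurs in the clauses of at most one gate, so every end is placed exactly once. The order of the windows ensures that every Black end on a White row lies strictly between the ends of that White slider. We therefore have a slider system, and it behaves as follows.

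- An alarm is blocked if and only if its clause is true. Once moved, it blocks $g$.
- The guard is blocked if and only if $g$ is on its marked end. Once moved, it blocks $z$.
- The veto and idle sliders are never blocked. The veto always blocks exactly one of $c_0$ and $c_1$.

Initially the variables encode the initial state, the wires carry the evaluation of the set of all true literals, and White is to move.

### 3.4 Properties

**Lemma 4.** *White wins the slider system if and only if $u_0\in\mathcal W$.*

*Proof.* Suppose that $u_0\in\mathcal W$. White keeps all clauses true and leaves $g$ in place until the last move. Black can then move only the veto and idle sliders.

By Lemma 3(2), White can carry out any free flip of a bit $y$. White passes to the evaluation of all true literals other than that of $y$, flips $y$, and passes back to a full evaluation. In the same way White can drop the literals of both $c_0$ and $c_1$, and then flip whichever of the two is not blocked.

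Let the current meaning be $u\in\mathcal W\setminus\{u_*\}$. White applies Lemma 1 with the bit $a$ given by (W), and then flips $c_0$ or $c_1$. The new meaning is $\delta(u,a,0)$ or $\delta(u,a,1)$, and both have smaller rank. Eventually the meaning is $u_*$. White then drops $\bar z$, flips $z$, and moves $g$ to win.

Suppose now that $u_0\notin\mathcal W$. If White moves $g$ while $z=0$, Black moves the guard. If White falsifies a clause while $g$ is on its marked end, Black moves the corresponding alarm. In either case Black plays only the idle slider from then on, and one marked end stays occupied forever.

It remains to handle play in which White does neither. Call a state *safe* in two cases:

- its meaning is defined and lies outside $\mathcal W$;
- its meaning is undefined, and flipping $c_0$ or $c_1$ gives a state of the first kind.

In every safe state, one of the flips of $c_0$ and $c_1$ leads to a safe state. If $m=0$, both do. If $m=1$ and $d=00$, this is (B). If $m=1$ and $d\in\{10,01\}$, take the flip leading to $d=11$. If $m=1$ and $d=11$, it holds by definition.

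On each turn Black moves the veto or the idle slider so that only such a flip is unblocked. The initial state is safe and has $m=0$. By Lemma 3(1), every other flip of a state bit is free, so the state always remains safe. In particular $T_z$ never holds, and White never flips $z$. ∎

Lemmas 2 and 4, together with the upper bound of Section 2, give our first result.

**Theorem 1.** *LINES OF ACTION is EXPTIME-complete, even on positions from which no capture is ever possible.*

## 4 Complexity of Gonnect

### 4.1 Rules

Players alternately place a stone on an empty point of a square grid. A *chain* is a maximal orthogonally connected set of stones of one color, and its *liberties* are the empty points adjacent to it. After a placement, opposing chains without liberties are removed. A move is illegal if it then leaves its own chain without liberties. It is also illegal if it recreates the position that preceded the opponent's last move; this is the *basic ko rule*. Passing is forbidden.

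A player wins by joining either pair of opposite sides with a chain, or when the opponent has no legal move.

An *eye* of a chain is an empty point whose four neighbors belong to that chain. A chain with two eyes is *immortal*: it cannot be captured unless its owner fills one of them.

### 4.2 Preliminary results

We first define a game on sets, which the kos will play out. Take $r=3$ and let $\lambda(d)$ be the first bit of $d$, for every $d\neq0$. Each value of $\lambda$ is taken at least twice.

The ground set $E$ contains two elements for each state bit outside $c$, eight elements for the values of $c$, and one element $*$. Identify a state with the set containing the element that gives the value of each bit outside $c$, and the seven elements that are *not* the value of $c$. All states then have the same size $t$. Let $\mathcal A$ be the family of states. Let $\mathcal B$ be the family of the following sets of size $t+1$:

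- the union of two states related by a free flip;
- a state together with its missing $c$-element;
- a state of meaning $u_*$ together with $*$.

The *exchange game* starts at the initial state. From $X\in\mathcal A$, White adds an element to obtain a set $Y\in\mathcal B$. Black must then remove a different element to obtain a set in $\mathcal A$. White wins if Black cannot do so.

**Lemma 5.** *If $u_0\in\mathcal W$, White can win the exchange game without ever adding the element that Black has just removed. If $u_0\notin\mathcal W$, Black can always reply with a state whose meaning lies outside $\mathcal W$.*

*Proof.* A White move of the first kind forces a free flip. A move of the second kind makes Black give $c$ a new value of Black's choice. A move of the third kind wins.

If $u_0\in\mathcal W$, White uses Lemma 1 and (W) to lower the rank of the meaning, and finally adds $*$. Let White follow a fastest winning strategy. If play goes from $X$ to $Y$ to $X'$, then $X'$ is closer to a win than $X$. So White does not return to $Y$, since Black could then return to $X$.

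If $u_0\notin\mathcal W$, only moves of the second kind need attention. When $m=0$, any new value of $c$ will do. When $m=1$ and $d=0$, Black uses (B). When $m=1$ and $d\ne0$, Black picks another nonzero $d$ with the same value of $\lambda$. ∎

For $Z\subseteq E$, define
$$f_1(Z)=1\iff |Z|>t\ \text{ or }\ (|Z|=t\text{ and }Z\notin\mathcal A),$$
$$f_2(Z)=1\iff |Z|>t+1\ \text{ or }\ Z\in\mathcal B.$$
Both functions are monotone and have polynomial-size circuits. Both equal $0$ on $\mathcal A$ and $1$ on $\mathcal B$. The first will punish Black's illegal replies, and the second will expose White's illegal moves.

We express these functions by planar graphs. A *constraint graph* has OR vertices and AND vertices. An AND vertex has one *heavy* edge and two *light* edges. An orientation *satisfies* an OR vertex if some edge enters it. It satisfies an AND vertex if the heavy edge enters it or both light edges do.

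For each $e\in E$, one OR vertex is the *terminal* of $e$. An orientation is *valid for* $Z$ if it satisfies every vertex, except possibly the terminals of elements of $Z$. Subdividing an edge by an OR vertex does not affect whether a valid orientation exists.

**Lemma 6.** *Given a circuit for a monotone function $f$ on the subsets of $E$, one can construct in polynomial time a plane constraint graph $G$ and a simple curve $\gamma$ with the following properties.*

1. *$G$ has an orientation valid for $Z$ if and only if $f(Z)=1$.*
2. *The curve $\gamma$ crosses every edge exactly once. At each AND vertex it crosses the heavy edge before the light ones.*
3. *The terminals lie in a prescribed order on a horizontal line, with the rest of $G$ above it. The downward vertical ray from each terminal avoids $\gamma$.*

*Moreover, $G$ has no loop, no isolated vertex, and no edge between two AND vertices.*

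*Proof.* Draw a NAND circuit for $f$ upwards from its inputs $y_e$, and replace each crossing by a planar crossover circuit [16]. For a gate $o$ with inputs $y,y'$, write the clauses $o\vee y$, $o\vee y'$, and $\bar o\vee\bar y\vee\bar y'$. They can be drawn along and between the two incoming wires. Add a unit clause asserting the output. Below each input $y_e$, add the unit clause $\bar y_e$, which will be the terminal of $e$. The incidence graph of this formula is plane.

Turn each clause into an OR vertex. Replace each variable by a cycle with one AND vertex per occurrence, and subdivide every cycle edge by an OR vertex. Each AND vertex is joined to its clause by a light edge. For a positive occurrence, its heavy edge is the one that enters it when the cycle is oriented clockwise. For a negative occurrence, it is the other cycle edge.

Every vertex of the cycle needs an incoming cycle edge. The cycle is therefore oriented consistently, and its direction encodes a truth value. An edge can point towards a clause exactly when its literal is true. Thus an orientation valid for $Z$ exists if and only if $f(Z')=1$ for some $Z'\subseteq Z$. By monotonicity, this gives (1).

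Take a polygonal drawing. Twist a small disc around each AND vertex so that its heavy edge leaves to the left and its light edges leave to the right. Perturb the drawing so that vertices and bends have distinct abscissas.

Let $\gamma$ travel from left to right above the drawing. Between any two consecutive abscissas, it descends through the whole drawing and comes back up. Every edge is then crossed at least twice. Subdivide each edge between consecutive crossings. This gives (2), (3), and the remaining properties. ∎

### 4.3 Gadgets

We describe positions by plane multigraphs, possibly with loops. Vertices stand for white chains and faces for black chains. Each edge is labelled *closed*, *open*, or *ko*, and each vertex and each face is assigned zero, one, or two eyes.

**Lemma 7.** *From a connected plane multigraph labelled in this way, one can construct a position in polynomial time. Its chains are the vertices, the faces, and one single stone per ko edge. Its empty points are the prescribed eyes and one point per open or ko edge. Furthermore:*

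1. *The point of an open edge is adjacent to both endpoints and to both incident faces.*
2. *The endpoints of a closed edge touch diagonally. In an incident face of our choice, two stones are each adjacent to both endpoints.*
3. *A ko edge has two adjacent points $p$ and $q$. The other neighbors of $p$ belong to an incident face. The other neighbors of $q$ belong to the endpoints, and both endpoints occur.*
4. *If a vertex is an endpoint of an edge bordering a face, then seven consecutive stones of that vertex, along a straight boundary, are adjacent to the face.*

*Proof.* Start from a checkerboard of white and black $11\times11$ blocks. Join two white blocks when they share a corner. This gives a square grid graph whose faces are the black blocks. Draw the multigraph as a minor of a polynomial-size part of this grid, respecting the embedding. Each vertex becomes a tree of white blocks, and each edge becomes one corner.

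Replace the $4\times4$ neighborhood of each corner by a suitably rotated pattern from Figure 1. Use a white link for the edges of the trees, the corresponding pattern for each labelled edge, and a black link everywhere else. Paint the unused white blocks black. Make the eyes by removing central stones of blocks.

```
white link   black link   closed       open         ko
O O X X      O O X X      O O X O      O X X X      O X X X
O O O X      O X X X      O O X O      O . O X      O X p X
X X O O      X X O O      X X O O      X X O O      O O q O
X X O O      X X O O      X X O O      X X O O      X X O O
```
*Figure 1: Corner patterns. O is white and X is black. The white blocks lie to the upper left and the lower right.*

Properties (1) to (3) can be read from the figure. Property (4) holds because the patterns leave the seven middle stones of each side of a block unchanged. ∎

White *holds* a ko when $p$ has a white stone and $q$ is empty. The point $q$ is then a liberty of both endpoints. Black holds it when $q$ has a black stone and $p$ is empty. A player *takes* a ko held by the opponent by playing on its empty point, which captures the single stone. The holder may instead *fill* it by playing on that point.

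**Assembly.** Apply Lemma 6 to $f_1$ and $f_2$, obtaining $(G_1,\gamma_1)$ and $(G_2,\gamma_2)$. Place $G_1$ above a mirror image of $G_2$, and join corresponding terminals by ko edges. Enclose everything in a cycle made of two new vertices $N$ and $S$ and two closed edges, one passing above and one below.

For $i=1,2$ we now build *copy* $i$, shown in Figure 2.

1. Extend $\gamma_i$ backwards so that it starts on the nearer edge between $N$ and $S$. Call that edge $a_0$. Extend $\gamma_i$ forwards across one new edge, which has two new endpoints. Let $a_1,\dots,a_\ell$ be the edges crossed, in order, so that $a_\ell$ is the new edge.
2. For $0\le j<\ell$ and for each side of $\gamma_i$, join the endpoints of $a_j$ and $a_{j+1}$ on that side by a closed edge. Draw it alongside $a_j$, $\gamma_i$, and $a_{j+1}$. The two new edges cut out a face $s_j$. One more closed edge around the tip of $\gamma_i$ cuts out a face $s_\ell$. The faces $s_0,\dots,s_\ell$ are the *segments*.
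3. For $1\le j\le \ell$, subdivide $a_j$ by a vertex $I_j$, its *island*, and label both halves open. The two resulting empty points form *pair* $j$. Each of them is adjacent to $s_{j-1}$ and $s_j$.
4. Subdivide one of the two closed edges added around $s_0$ by a vertex $P_i$, the *prisoner*.

```
N ---- P ---- u1 -------- u2 -------- ...
|             :           :
|     s0      I1    s1    I2    s2    ...
|             :           :
S ----------- u1' ------- u2' ------- ...
```
*Figure 2: The start of a copy. Dotted edges are open and the others are closed. The edge $a_j$ had endpoints $u_j$ and $u_j'$.*

Eyes are assigned as follows.

| Eyes | Chains |
|---|---|
| none | AND vertices, prisoners, segments |
| one | OR vertices, islands of edges that are not heavy |
| two | islands of heavy edges, $N$, $S$, the endpoints of $a_\ell$, all faces that are not segments |

Apply Lemma 7, choosing the face $s_0$ in property (2) for the edge $a_0$. Each prisoner borders $s_0$ on one side and an immortal face on the other. Remove two non-adjacent stones from its straight boundary with that immortal face. These two *outside liberties* are its only liberties.

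Let $V_i$ denote the black chain that contains the segment $s_0$ of copy $i$. Initially its only liberties are the points of pair 1.

**The frame.** Put the construction, with $N$ at the top and $S$ at the bottom, in the middle of a large square board filled with black stones. From column 4 to the right side, make the top and bottom rows white. Join them to $N$ and $S$, respectively, by vertical white lines. Also make column 4 white in the top and bottom thirds of the board.

In each of these two thirds, insert two well-separated *gaps* as in Figure 3. Columns 1 to 3 now meet five black chains, and each gap joins two consecutive ones. Give two eyes to every black chain of the frame.

```
X X X O
. X X O
X O O O
X X X O
```
*Figure 3: A gap, in columns 1 to 4.*

Initially White holds exactly the kos of the initial state, and White is to move.

### 4.4 Properties

At any time, let $Z$ be the set of kos that White holds or has filled. A *move in copy* $i$ is a move on one of its pairs, on an outside liberty of $P_i$, or in an eye of one of its vertices or islands.

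**Observation 1.**

1. *As long as Black fills no eye of Black's own, White cannot play in a gap or join the left and right sides. Black wins by filling the four gaps.*
2. *If, in addition, $N$ is not captured, White cannot join the top and bottom without first capturing $V_1$ or $V_2$.*
3. *As long as $N$ and $S$ keep their eyes, Black can make a winning chain only by filling all four gaps.*

*Proof.* Column 1 consists of immortal black stones and of gaps, which are surrounded by such stones. This gives (1).

The only white stones that can lie on the top row belong to $N$. The only liberties of $N$ are its eyes, and every black chain adjacent to $N$, other than $V_1$ and $V_2$, is immortal. This gives (2).

The chains $N$ and $S$ touch diagonally, so together they separate the left side from the right side. They also enclose the black chains of the frame in such a way that a black path from top to bottom must use each gap. This gives (3). ∎

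Suppose that White plays on one point of pair $j$ and Black on the other. Black's stone joins $s_{j-1}$ to $s_j$. White's stone joins $I_j$ to one endpoint of $a_j$, and we regard $a_j$ as oriented towards that endpoint.

After such exchanges, the chain of a vertex of $G_i$ has the following liberties:

- its own eye, if it is an OR vertex;
- the eyes of the islands of its incoming edges;
- one point for each incident edge that is not yet oriented;
- the point $q$, if it is a terminal whose ko White holds.

Once all edges of $G_i$ are oriented, a vertex therefore has at least two liberties exactly when it is satisfied or is a terminal whose ko White holds.

**Lemma 8.** *Suppose that White is to move, that no move has been made in copy $i$, that White has only taken kos so far, and that Black has filled at most one gap. If $f_i(Z)=1$, then White wins.*

*Proof.* Fix an orientation of $G_i$ valid for $Z$, and orient $a_\ell$ arbitrarily. White plays in pairs $1,\dots,\ell$ in order, following this orientation. After White's move in pair $j$, the only liberty of $V_i$ is the other point of that pair.

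We claim that every white chain adjacent to $V_i$ has at least two liberties at that moment.

- An OR vertex has its eye. It has a second liberty from its ko or from an edge that the fixed orientation directs towards it, whether or not that edge has been played yet.
- An AND vertex that is to receive both light edges has one liberty from each.
- An AND vertex that is to receive its heavy edge has three liberties until that edge is played, by Lemma 6(2). It has two eyes afterwards.
- An island not yet attached has at least three liberties, and the prisoner has two. All other chains concerned are immortal.

So Black cannot save $V_i$ by a capture. The only defense is to play the other point of pair $j$. For $j<\ell$, this leaves $V_i$ with exactly the two liberties of pair $j+1$. For $j=\ell$, it is suicide. Hence White eventually captures $V_i$.

By Lemma 7(2), two of the vacated points are adjacent to both $N$ and $S$. Black can occupy only one of them, and White wins on the other. Besides the forced replies, Black has made one move just before the capture and one just after. At most three gaps are filled, so Black has not won first, by Observation 1(3). ∎

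**Lemma 9.** *If $u_0\in\mathcal W$, then White wins.*

*Proof.* White takes kos according to the strategy of Lemma 5. These moves respect the ko rule. After each of them, $Z\in\mathcal B$, so $f_1(Z)=f_2(Z)=1$.

Suppose that Black replies with anything other than taking a ko. The reply captures nothing, since every white chain other than a ko stone has at least two liberties. It leaves $Z$ unchanged, and it is a move in at most one copy. Lemma 8 applies to the other copy.

So Black must take a ko, and by the ko rule it differs from the one White has just taken. If the new set $Z$ is not in $\mathcal A$, then $f_1(Z)=1$ and Lemma 8 applies to copy 1. Otherwise Black has made a legal move of the exchange game. Since White wins that game, Black eventually has no such move. ∎

**Lemma 10.** *If $u_0\notin\mathcal W$, then White cannot force a win.*

*Proof.* Black ensures that, whenever White is to move, each copy $i$ is in one of three conditions.

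- *Intact.* For some $0\le j<\ell$, the only moves made in the copy are one white and one black move in each of pairs $1,\dots,j$. None of its chains has been captured, and $f_i(Z)=0$. Pair $j+1$ is called the *front pair*.
- *Armed.* The prisoner $P_i$ has one liberty. The liberties of $V_i$ are the two points of a pair, again called the front pair.
- *Secure.* Black has captured a white chain that had at least seven stones adjacent to $V_i$.

While both copies are intact, Black also ensures that $Z$ is a state whose meaning lies outside $\mathcal W$. All this holds initially. Black answers each White move as follows.

*Case 1: White plays in the front pair of an armed copy.* Black captures the prisoner. By Lemma 7(4), the copy becomes secure.

*Case 2: White plays in the front pair of an intact copy.* If this is not pair $\ell$, Black plays its other point. The copy remains intact, unless that move captures an endpoint of the corresponding edge. In that event it becomes secure, by Lemma 7(4).

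If it is pair $\ell$, then all edges of $G_i$ are oriented. Since $f_i(Z)=0$, some vertex is unsatisfied and is not the terminal of an element of $Z$. Its chain has exactly one liberty, and Black captures it. This vertex borders one of $s_0,\dots,s_{\ell-1}$, all of which now belong to $V_i$. So the copy becomes secure.

*Case 3: both copies are intact, and White takes a ko, producing a set in $\mathcal B$.* Black takes a different ko, as prescribed by Lemma 5. No other stone is captured, because terminals have an eye. Both copies remain intact.

*Case 4: any other move.* Call such a move *slow*. If no copy was intact before it, Black fills a gap. Otherwise Black plays on an outside liberty of the prisoner of a copy that was intact. If both were intact, Black chooses copy 2 when White has just moved in copy 2, and copy 1 otherwise.

White's move was not in the front pair of the chosen copy. That copy therefore becomes armed, or secure if the prisoner is captured. If both copies were intact, the other one stays intact. Indeed, White did not move in it, and $Z$ has changed only if White took a ko and produced a set outside $\mathcal B$. In that event $f_2(Z)=0$, and Black has chosen copy 1.

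An armed copy stays armed until Case 1 occurs. White cannot fill the prisoner's last liberty, because that would be suicide. White cannot give it new liberties either, since it is surrounded by $V_i$ and an immortal face.

All of Black's moves are legal. None is suicide. None violates the ko rule, because the only single stones that Black captures are kos that White has not just taken. Black never fills an eye of Black's own and never captures $N$.

At most two slow moves are answered on a prisoner, and the next four are answered in the gaps. By Observation 1(1), Black has won by the time White has made six slow moves and Black has replied.

When a copy becomes secure, $V_i$ gains at least seven liberties, and only slow moves can occupy them. In an intact or armed copy, $V_i$ has two liberties whenever White is to move. So White never captures $V_1$ or $V_2$. By Observation 1, White never makes a winning chain, and Black always has a move. ∎

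The construction takes polynomial time. Lemmas 9 and 10, together with the upper bound of Section 2, give our second result.

**Theorem 2.** *GONNECT with the basic ko rule is EXPTIME-complete.*

## 5 Discussion and Conclusion

The time hierarchy theorem turns Theorems 1 and 2 into unconditional lower bounds. For some $\varepsilon>0$, neither game can be solved on $n\times n$ boards in time $O(2^{n^\varepsilon})$. Moreover, neither problem lies in PSPACE unless PSPACE equals EXPTIME.

The two games reach this complexity by different means. LINES OF ACTION needs no captures, and its long lines let signals cross without special gadgets. GONNECT is planar and its stones never move, so reusable memory has to come from the kos. In both reductions White may be able to prolong a negative instance forever. As with CHESS and GO, the hard question is whether a win can be forced.

Some descriptions of GONNECT forbid the repetition of any earlier position [17]. Theorem 2 does not cover this superko variant, because Black's strategy in Lemma 10 may repeat positions. Recent work on the corresponding question for GO can be found in [2]. It also remains to close the gap between our lower bound and the $2^{O(n^2)}$ cost of backward induction.
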